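\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\rn{{\mathbb R}^n}
\def\cd{{\mathcal D}}
\def\cf{{\mathcal F}}
\def\cg{{\mathcal G}}
\def\cm{{\mathcal M}}
\def\BMO{\mathrm{BMO}}
\def\VMO{\mathrm{VMO}}
\def\CMO{\mathrm{CMO}}
\def\dv{\mathop{\mathrm{div}}}
\def\dist{\mathop{\mathrm{dist}}}
\def\la{\langle}
\def\ra{\rangle}
\def\ls{\lesssim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Hardy, BMO and VMO Spaces Associated with Divergence Form
Elliptic Operators as Sparse Perturbations of the Classical Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
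\noindent{\bf Abstract.} For an arbitrary elliptic operator
$L=-\dv(A\nabla)$ on $\rn$ with complex bounded measurable coefficients, we
describe the associated Hardy, BMO and VMO spaces in terms of the classical
ones. There are a Carleson (that is, sparse) family $\cf$ of dyadic cubes and a
constant $\kappa$ such that $\BMO_L$ consists of the sums of a classical BMO
function and a series $\sum_{R\in\cf}c_Re^{-\kappa\ell_R^2L}\chi_R$ with
$c\in\ell^\infty$. The space $\VMO_L$ arises in the same way from CMO and
$c_0$. The norm of $H^p_L$, $n/(n+1)<p<2$, is the classical norm plus one scalar
moment for each cube of such a family. As applications, every bounded
holomorphic function of $L$ is a Calder\'on--Zygmund operator, and
$\nabla L^{-1/2}$ is a singular integral of weak type $(1,1)$, up to absolutely
convergent sums over $\cf$ of operators of rank at most two. No pointwise bound
on the heat kernel is assumed.

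\smallskip
\noindent{\it Mathematics Subject Classification.} 42B35, 42B30, 42B20, 35J15.
\end{minipage}
\end{center}

\section{Introduction}

The space $\BMO(\rn)$ of John and Nirenberg \cite{jn} is, by the theorem of
Fefferman and Stein \cite{fs}, the dual of the Hardy space $H^1(\rn)$. In turn,
Coifman and Weiss \cite{cw} identified $H^1(\rn)$ with the dual of $\CMO(\rn)$,
the closure of $C_c^\infty(\rn)$ in $\BMO(\rn)$. These are the endpoint spaces of
Calder\'on--Zygmund theory. Their analogues for operators with pointwise heat
kernel bounds were developed in \cite{dy,ddsty}.

Consider a measurable field $A$ of complex $n\times n$ matrices such that, for
some $0<\lambda\le\Lambda<\infty$, almost all $x\in\rn$ and all
$\xi\in{\mathbb C}^n$,
\begin{equation}\label{1.1}
\mathrm{Re}\,\la A(x)\xi,\xi\ra\ge\lambda|\xi|^2\quad\mbox{and}\quad
|A(x)\xi|\le\Lambda|\xi|,
\end{equation}
and let $L\equiv-\dv(A\nabla)$ be defined by its sesquilinear form. If $A$ is
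real or $n\le2$, the heat kernel of $L$ is H\"older continuous and has Gaussian
bounds, so that Calder\'on--Zygmund theory applies; see \cite{at}. For complex $A$
and $n\ge3$, the semigroup $e^{-tL}$ and the Riesz transform $\nabla L^{-1/2}$ can
be unbounded on $L^p$ for any given $p\in(1,2n/(n+2))$; see \cite{f,hmm}. For this
reason Hofmann and Mayboroda \cite{hm} replaced $H^1$ and $\BMO$ by spaces $H^1_L$
and $\BMO_L$ built from $L$. The theory was extended to the spaces $H^p_L$ by
Hofmann, Mayboroda and McIntosh \cite{hmm}, and to the Orlicz--Hardy spaces
$H_{\omega,L}$ by Jiang and Yang \cite{jy1}. In \cite{jy2}, Jiang and Yang
constructed a predual $\VMO_L$ of $H^1_{L^\ast}$. They showed that it equals $\CMO$
when $A$ is real or $n\le2$, and that it can differ from $\CMO$ when $n\ge3$.

It is now well understood \emph{when} the adapted spaces are the classical ones.
Auscher and Egert \cite{ae} proved that this happens exactly for $p$ in an open
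interval determined by the resolvent of $L$. It is less clear \emph{what} the
adapted spaces are outside this interval. Their known descriptions, by molecules,
square functions, maximal functions or Riesz transforms \cite{hm,hmm,jy1},
involve $L$ at every point and every scale. Likewise, the operators associated
with $L$ have been treated as singular operators without kernels \cite{bk,a,bfp}.

In this paper we show that the whole difference between the two theories is
carried by one sparse family of cubes. For every $L$ there are a constant
$\kappa$ and a family $\cf$ of dyadic cubes, with
$\sum_{R\in\cf,\,R\subset Q}|R|\le C|Q|$ for all dyadic cubes $Q$, such that
\begin{align*}
\|f\|_{H^1_L}&\sim\|f\|_{H^1}+\sum_{R\in\cf}
\Big|\int_Re^{-\kappa\ell_R^2L}f\,dx\Big|\qquad(f\in L^2),\\
\BMO_L&=\BMO+\Big\{\sum_{R\in\cf}c_R\,e^{-\kappa\ell_R^2L}\chi_R:\
c\in\ell^\infty(\cf)\Big\},\\
\VMO_L&=\CMO+\Big\{\sum_{R\in\cf}c_R\,e^{-\kappa\ell_R^2L}\chi_R:\
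c\in c_0(\cf)\Big\}.
\end{align*}
Here $\ell_R$ is the side length of $R$, and $\kappa$ and $C$ depend only on $n$,
$\lambda$ and $\Lambda$. We prove the corresponding statements for $H^p_L$ with
$n/(n+1)<p<2$, and for Orlicz functions of lower type greater than $n/(n+1)$.

The same family accounts for the failure of Calder\'on--Zygmund theory. Each
bounded holomorphic function of $L$ is a Calder\'on--Zygmund operator plus an
absolutely convergent sum of operators of rank at most two, one for each cube of
$\cf$. There is a similar formula for $\nabla L^{-1/2}$. This differs from the
sparse domination of Bernicot, Frey and Petermichl \cite{bfp}, which is an
inequality with a sparse family depending on the functions being estimated. Here
we have an identity, with a family that does not depend on the functions.

All these results come from a splitting of the heat semigroup. For any
$\gamma<1$, the function $e^{-tL}g$ is the sum of a $C^\gamma$ function and a series
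in the fixed functions $e^{-\kappa\ell_R^2L}\chi_R$, $R\in\cf$, with coefficients of
order $\ell_R^\gamma$. To prove this, we show that $L$ is close to a constant
coefficient operator outside a Carleson family of cubes, and we then iterate over
the scales.

Several ideas are borrowed from homogenization. The subadditivity of Dirichlet
energies was used by Dal Maso and Modica \cite{dm}, and Armstrong and Smart
\cite{as} controlled minimizers by its defect. We also use the analytic dependence
of effective coefficients on the medium, as in \cite{gp}, and Tartar's oscillating
test functions \cite{t}. Gaining regularity scale by scale from a constant
coefficient equation is the idea of Avellaneda and Lin \cite{al}. Allowing a
Carleson family of exceptional cubes follows David and Semmes \cite{ds}. No
periodicity, stationarity or continuity of $A$ is assumed here.

The paper is arranged in the following way. Section \ref{s2} collects the known
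results that we use. Section \ref{s3} contains the approximation by constant
coefficients, and Section \ref{s4} the splitting of the semigroup; see Theorem
\ref{t4.1}. The function spaces are described in Section \ref{s5}; see Theorems
\ref{t5.1} and \ref{t5.2}. The functional calculus and the Riesz transform are
treated in Section \ref{s6}; see Theorem \ref{t6.1}.

We close this section by fixing notation. We write $X\ls Y$ for $X\le CY$, and
$X\sim Y$ for $X\ls Y\ls X$. Function spaces are over $\rn$ unless stated
otherwise. For functions, $\la f,g\ra\equiv\int f\bar g$, and dual spaces are taken
with respect to this pairing. The family of dyadic cubes of side $2^{-k}$ is
$\cd_k$, and $\cd\equiv\bigcup_k\cd_k$. A cube $Q$ has center $x_Q$ and side length
$\ell_Q$. The mean of $f$ over $Q$ is $f_Q$, and
$E_kf\equiv\sum_{Q\in\cd_k}f_Q\chi_Q$. We put
$$|f|_{Q,q}\equiv|Q|^{-1/q}\|f\|_{L^q(Q)}\quad\mbox{and}\quad|f|_Q\equiv|f|_{Q,2},$$
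and similarly for balls. Finally, $\cm_qf\equiv[\cm(|f|^q)]^{1/q}$, where $\cm$ is
the Hardy--Littlewood maximal operator.

\section{Preliminaries}\label{s2}

Throughout the paper, $\gamma\in(0,1)$ is fixed but arbitrary, and $M$ is a fixed
integer with $2M\ge n/2+1$. Everything said about $L$ applies also to its adjoint
$L^\ast$ and to $-\Delta$.

\subsection{Known estimates for the operator $L$}

A family $\{T_t\}_{t>0}$ satisfies $L^p$--$L^q$ off-diagonal estimates if
$$\|T_tf\|_{L^q(F)}\le Ct^{\frac n2(\frac1q-\frac1p)}
e^{-c\dist(E,F)^2/t}\|f\|_{L^p(E)}$$
for all closed sets $E,F$ and all $f$ supported in $E$. For $p=q=2$ these are the
Gaffney estimates. Let $(p_L,\widetilde p_L)$ be the largest open interval in
$(1,\infty)$ on which $e^{-tL}$ is uniformly $L^p$ bounded. It contains $2$.

\begin{lem}[\cite{a}]\label{l2.1}
{\rm(i)} For each integer $k\ge0$, the families $(tL)^ke^{-tL}$,
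$\sqrt t\,\nabla e^{-tL}$ and $\sqrt t\,e^{-tL}\dv$ satisfy the Gaffney estimates,
with constants depending only on $n,\lambda,\Lambda$ and $k$.

{\rm(ii)} The family $e^{-tL}$ satisfies $L^p$--$L^q$ off-diagonal estimates for
$p_L<p\le q<\widetilde p_L$. The family $\sqrt t\,\nabla e^{-tL}$ satisfies
$L^2$--$L^{q_0}$ off-diagonal estimates for some $q_0>2$.

{\rm(iii)} One has $\int e^{-tL}g=\int g$ for compactly supported $g\in L^2$, and
hence, by {\rm(i)}, whenever $\sum_{Q\in\cd_0}|g|_Q<\infty$.
\end{lem}

Fix $\theta\in(\arccos(\lambda/\Lambda),\pi/2)$, and let $H^\infty$ be the algebra of
bounded holomorphic functions on the sector $|\arg z|<\theta$.

\begin{lem}\label{l2.2}
{\rm(i)} {\rm(See \cite{a} and \cite[Section 2]{hmm}.)} The operator $L$ has a
bounded $H^\infty$ functional calculus on $L^2$, under which bounded locally uniform
convergence becomes strong convergence. If $\varphi,\psi\in H^\infty$ and
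$|\psi(z)|\ls\min\{|z|^N,|z|^{-N}\}$ for some $N\ge2$, then
$$\|\varphi(L)\psi(tL)f\|_{L^2(F)}\ls\|\varphi\|_\infty
\big[1+\dist(E,F)^2/t\big]^{-N}\|f\|_{L^2(E)}$$
for all $f$ supported in $E$.

{\rm(ii)} {\rm(See \cite{ahlmt}.)} The operator $\nabla L^{-1/2}$ is bounded on $L^2$.
\end{lem}

\subsection{Orlicz functions and the spaces associated with $L$}

\noindent{\bf Assumption (A).} The function $\omega:(0,\infty)\to(0,\infty)$ is an
increasing concave bijection, and there is $p_\omega\in(\frac n{n+\gamma},1]$ such
that $\omega(st)\le t^{p_\omega}\omega(s)$ for $s>0$ and $0<t<1$.

\medskip
Since $\gamma$ is arbitrary, every $p_\omega>n/(n+1)$ is covered. Put
$\omega(0)\equiv0$ and $\rho(t)\equiv t^{-1}/\omega^{-1}(t^{-1})$. Then $\rho$ is
nondecreasing. For cubes with $\ell_R\le\ell_P$ we have
\begin{equation}\label{2.1}
\rho(|P|)\le(\ell_P/\ell_R)^\alpha\rho(|R|),\qquad\mbox{where}\quad
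\alpha\equiv n(1/p_\omega-1)<\gamma.
\end{equation}
The model case is $\omega(t)=t$ and $\rho\equiv1$.

Let $\|f\|_{L(\omega)}\equiv\inf\{s>0:\int\omega(|f|/s)\le1\}$. The tent spaces
\cite{cms,jyz} on $\rn\times(0,\infty)$ are defined by
\begin{align*}
\|F\|_{T_\omega}&\equiv\Big\|\Big(\iint_{|y-\cdot|<t}|F(y,t)|^2
\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}\Big\|_{L(\omega)},\\
\|F\|_{T^\infty_\omega}&\equiv\sup_B\frac1{\rho(|B|)}
\Big(\frac1{|B|}\int_0^{r_B}\!\!\int_B|F|^2\frac{dy\,dt}t\Big)^{1/2},
\end{align*}
where $B$ runs over all balls and $r_B$ is the radius of $B$. One has
$(T_\omega)^\ast=T^\infty_\omega$; see \cite[Proposition 4.1]{jyz}.

For $f\in L^2$, put $\|f\|_{H_{\omega,L}}\equiv\|t^2Le^{-t^2L}f\|_{T_\omega}$. The space
$H_{\omega,L}$ is the completion of the set where this quantity is finite. For
$L=-\Delta$ it is the classical space $H_\omega$. The dual of $H_\omega$ is the space
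$\BMO_\rho$ with norm $\sup_B|g-g_B|_B/\rho(|B|)$; see \cite{ja}. We denote by
$\CMO_\rho$ the closure of $C_c^\infty$ in $\BMO_\rho$. We use the definitions of
$T_\omega$ and $H_{\omega,L}$ also for $\omega(t)=t^p$ with $1<p\le2$. For powers we write
$T^p$ and $H^p_L$; recall that $H^p=L^p$ when $p>1$.

The space $\BMO_{\rho,L}$ of \cite{hm,jy1} consists of the functionals $g$ on
$L^\ast$-molecules for which
\begin{equation}\label{2.2}
[\rho(|B|)]^{-1}\,|(I-e^{-r_B^2L})^Mg|_B
\end{equation}
is bounded in $B$. Its norm is the supremum of \eqref{2.2}, and elements of norm
zero are identified with $0$. The closed subspace $\VMO_{\rho,L}$ of \cite{jy2} is
defined by requiring that \eqref{2.2} tend to zero uniformly as $r_B\to0$, as
$r_B\to\infty$, and as $\dist(0,B)\to\infty$. For an integer $k\ge1$ let
$$\pi_{L,k}F\equiv\int_0^\infty(t^2L)^ke^{-t^2L}F(\cdot,t)\frac{dt}t,\qquad
\pi_L\equiv\pi_{L,1}.$$

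\begin{lem}\label{l2.3}
Let $\omega$ satisfy Assumption {\rm(A)}.

{\rm(i)} {\rm(\cite[Theorem 5.2 and Remark 7.4]{jy1}.)} Put
${\mathcal N}_Lf(x)\equiv\sup_{t>0}|e^{-t^2L}f|_{B(x,t)}$. For $f\in L^2$,
$$\|f\|_{H_\omega}+\|{\mathcal N}_Lf\|_{L(\omega)}\ls\|f\|_{H_{\omega,L}}.$$

{\rm(ii)} {\rm(\cite[Proposition 4.1]{jy2}.)} The operator $\pi_{L,M}$ is bounded
from $T^1$ to $H^1_L$ and from $T^2$ to $L^2$.

{\rm(iii)} {\rm(\cite[Theorems 4.1 and 6.1]{jy1} and \cite[Lemma 3.2]{jy2}.)} One
has $\BMO_{\rho,L}=(H_{\omega,L^\ast})^\ast$. For $g\in\BMO_{\rho,L}$ and a suitable
constant $C_M$, the function $G\equiv C_M(t^2L)^Me^{-t^2L}g$ satisfies
$\|G\|_{T^\infty_\omega}\ls\|g\|_{\BMO_{\rho,L}}$, and
$$\la g,f\ra=\iint G\ \overline{t^2L^\ast e^{-t^2L^\ast}f}\ \frac{dx\,dt}t$$
for all $f$ in a subspace of $H_{\omega,L^\ast}\cap L^2$ that is dense in
$H_{\omega,L^\ast}$.

{\rm(iv)} {\rm(\cite[Theorem 3.1 and Lemma 3.1]{jy2}.)} If $g\in\VMO_{\rho,L}$, then
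$G$ is a limit in $T^\infty_\omega$ of $L^2$ functions with compact support in
$\rn\times(0,\infty)$.
\end{lem}

\subsection{Carleson families and sequence spaces}

A family $\cf\subset\cd$ is a \emph{Carleson family} if
$\sum_{R\in\cf,\,R\subset Q}|R|\le C|Q|$ for all $Q\in\cd$. The same definition is used
in other dyadic grids. A Carleson family is sparse: there are disjoint sets
$E(R)\subset R$ with $|E(R)|\ge|R|/C$; see \cite[Lemma 6.3]{ln}. Consequently,
\begin{equation}\label{2.3}
\sum_{R\in\cf}|R|\inf_Ru\le C\int u\qquad\mbox{for all }u\ge0.
\end{equation}

For a sequence $a=\{a_Q\}_{Q\in\cd}$ put
$$\|a\|_\omega\equiv\Big\|\Big(\sum_Q|a_Q|^2\chi_Q\Big)^{1/2}\Big\|_{L(\omega)},\quad
\|a\|_{\ell(\omega)}\equiv\inf\Big\{s>0:\sum_Q|Q|\,\omega\Big(\frac{|a_Q|}s\Big)\le1\Big\}.$$
Sequences indexed by a subfamily of $\cd$ are extended by zero. Let
$(\Omega a)_P\equiv\sum_Q\Omega(P,Q)|a_Q|$, where
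\begin{align*}
\Omega(P,Q)&\equiv\min\big\{(\ell_Q/\ell_P)^{n+\gamma},\ \ell_P/\ell_Q\big\}\,D(P,Q)^{-n-2},\\
D(P,Q)&\equiv1+|x_P-x_Q|/\max\{\ell_P,\ell_Q\}.
\end{align*}
The boxes $W_Q\equiv Q\times(2\ell_Q,4\ell_Q]$ partition $\rn\times(0,\infty)$. We put
$$[F]_Q\equiv\Big(\frac1{|Q|}\iint_{W_Q}|F|^2\frac{dx\,dt}t\Big)^{1/2},\qquad
[F]\equiv\{[F]_Q\}_{Q\in\cd}.$$

\begin{lem}\label{l2.4}
Let $\omega$ satisfy Assumption {\rm(A)}, or let $\omega(t)=t^p$ with $1<p<2$. Then

{\rm(i)} $\|\Omega a\|_\omega\ls\|a\|_\omega$;

{\rm(ii)} $\|a\|_\omega\ls\|a\|_{\ell(\omega)}$ if $a$ is supported in a fixed Carleson
family;

{\rm(iii)} $\|F\|_{T_\omega}\sim\|[F]\|_\omega$.
\end{lem}

\begin{proof}
Choose $r\in(\frac n{n+\gamma},p_\omega)$, where $p_\omega\equiv1$ in the second case. By
the Fefferman--Stein inequality \cite{fs1} and Marcinkiewicz interpolation, $\cm_r$
is bounded on $\ell^2$-valued $L(\omega)$. For $x\in P\in\cd_j$, the estimate of Frazier
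and Jawerth \cite[Lemma A.2]{fj} reads
$$\sum_{Q\in\cd_k}|a_Q|D(P,Q)^{-n-2}\ls2^{\max\{k-j,0\}n/r}
\cm_r\Big(\sum_{Q\in\cd_k}|a_Q|\chi_Q\Big)(x).$$
Since $n/r<n+\gamma$, Young's inequality in the index $k$ gives (i). For (ii), use
$\chi_R\ls\cm_r\chi_{E(R)}$ and the disjointness of the sets $E(R)$. In (iii), the
inequality $\|F\|_{T_\omega}\ls\|[F]\|_\omega$ follows from (i). The reverse inequality
follows by a change of aperture; see \cite{cms} and \cite[Lemma 3.2]{jy1}.
\end{proof}

Let $\omega$ satisfy Assumption (A). By the definition of $T^\infty_\omega$, by tent space
duality and by Lemma \ref{l2.4}(iii),
\begin{equation}\label{2.4}
[G]_P\ls\rho(|P|)\|G\|_{T^\infty_\omega},\qquad
\sum_P|P|\,[G]_P\,|a_P|\ls\|G\|_{T^\infty_\omega}\|a\|_\omega.
\end{equation}

\section{Approximation of $L$ by constant coefficient operators}\label{s3}

This section shows that, at most places and scales, the semigroup of $L$ is close
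to a semigroup with constant coefficients. In Sections \ref{s3} and \ref{s4},
constants depend only on $n,\lambda,\Lambda,\gamma$ and on the parameters indicated.

\begin{prop}\label{p3.1}
For each $\epsilon>0$ there is a Carleson family ${\mathcal B}\subset\cd$, with constant
$C(n,\lambda,\Lambda,\epsilon)$, having the following property. For every
$Q\in\cd\setminus{\mathcal B}$ there is a constant matrix $A_Q$, satisfying \eqref{1.1}
with the constants $\lambda$ and $\Lambda^2/\lambda$, such that
$L_Q\equiv-\dv(A_Q\nabla)$ satisfies
$$\|e^{-\ell_Q^2L}g-e^{-\ell_Q^2L_Q}g\|_2\le\epsilon\|g\|_2$$
for all $g\in L^2$ supported in $Q$.
\end{prop}

The proof rests on two lemmas about correctors. Let $B$ be an elliptic matrix
field and $P$ a cube. For $1\le i\le n$, let $\phi^i_P\in W_0^{1,2}(P)$ solve
$\dv B(e_i+\nabla\phi^i_P)=0$ in $P$. Let $X_P$ be the matrix with columns
$e_i+\nabla\phi^i_P$, and let $a_P$ be the mean of $BX_P$ over $P$. Testing the
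equations with the $\phi^i_P$ gives
\begin{equation}\label{3.1}
\la a_P\xi,\xi\ra=\frac1{|P|}\int_P\la BX_P\xi,X_P\xi\ra\,dx.
\end{equation}
Also, $X_P\xi$ has mean $\xi$. Hence, if $B$ satisfies \eqref{1.1}, then
$|\xi|\le|X_P\xi|_P\le(\Lambda/\lambda)|\xi|$, and $a_P$ satisfies \eqref{1.1} with the
constants $\lambda$ and $\Lambda^2/\lambda$.

Let $\cg$ be a dyadic grid with generations $\cg_k$, where $\cg_{k+1}$ refines
$\cg_k$. Denote by $\phi_k$, $X_k$ and $a_k$ the functions equal to
$\phi_P\equiv(\phi^i_P)_i$, $X_P$ and $a_P$ on each $P\in\cg_k$. For an integer
$\nu\ge1$ and $P\in\cg_k$, define
$$\beta_\nu(P;B)^2\equiv|X_{k+\nu}-X_k|_P^2+|a_{k+\nu}-a_k|_P^2,$$
where matrices carry the Hilbert--Schmidt norm.

\begin{lem}\label{l3.1}
For each $\nu$, the cubes $P\in\cg$ with $\beta_\nu(P;A^\ast)>2^{-\nu}$ form a Carleson
family with constant $C(n,\lambda,\Lambda,\nu)$.
\end{lem}

\begin{proof}
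Suppose first that $B$ is Hermitian, and let $P\in\cg_k$. On $P$, the field
$(X_{k+1}-X_k)\xi$ is the gradient of a function in $W^{1,2}_0(P)$. It is therefore
orthogonal to $BX_k\xi$. By \eqref{3.1},
\begin{equation}\label{3.2}
\int_P\la(a_{k+1}-a_k)\xi,\xi\ra
=\int_P\la B(X_{k+1}-X_k)\xi,(X_{k+1}-X_k)\xi\ra.
\end{equation}
It follows that
$$\int_P|X_{k+1}-X_k|^2\ls\int_P(\mathrm{tr}\,a_{k+1}-\mathrm{tr}\,a_k).$$
By \eqref{3.1} and \eqref{3.2}, the matrices $a_P$ and $\int_P(a_{k+1}-a_k)$ are
positive semidefinite, so their product has nonnegative trace. Expanding the
square, we obtain
$$\int_P|a_{k+1}-a_k|^2\le\int_P(|a_{k+1}|^2-|a_k|^2).$$
When we sum over the cubes $P$ contained in a given $P_0\in\cg$, both right-hand
sides telescope. The $a_k$ are uniformly bounded, so the triangle inequality gives
\begin{equation}\label{3.3}
\sum_{P\in\cg,\,P\subset P_0}|P|\,\beta_\nu(P;B)^2\ls\nu^2|P_0|.
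\end{equation}

For general $A$, put $\sigma\equiv\lambda/(2\Lambda)$ and
$$B_z\equiv\frac{A+A^\ast}2+z\,\frac{A-A^\ast}{2\mathrm i},\qquad
z\in U\equiv\{|\mathrm{Re}\,z|<\sigma,\ |\mathrm{Im}\,z|<2\}.$$
These fields satisfy \eqref{1.1} with the constants $\lambda/2$ and $4\Lambda$. They
are Hermitian for real $z$, and $B_{-\mathrm i}=A^\ast$. The solution of the Dirichlet
problem depends holomorphically on $z$. Hence $\beta_\nu(P;B_z)=\|Y(z)\|$ for a
holomorphic function $Y$ on $U$ with values in a Hilbert space, and
$\|Y\|\le C_0(n,\lambda,\Lambda)$.

We claim that there is $\delta=\delta(C_0,\sigma,\nu)>0$ such that, for every such
function,
$$\|Y(-\mathrm i)\|>2^{-\nu}\quad\mbox{implies}\quad
\int_{-\sigma}^\sigma\|Y(z)\|^2dz\ge\delta.$$
Otherwise, take a sequence $Y_l$ with $\|Y_l(-\mathrm i)\|>2^{-\nu}$ whose integrals
tend to zero. By Montel's theorem, a subsequence of the scalar functions
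$\la Y_l(z),Y_l(-\mathrm i)\ra$ converges to a holomorphic function. This limit vanishes
on $(-\sigma,\sigma)$ but not at $-\mathrm i$, which is impossible.

The lemma follows from the claim by integrating \eqref{3.3}, with $B=B_z$, over
$z\in(-\sigma,\sigma)$.
\end{proof}

\begin{lem}\label{l3.2}
Let $P\in\cg$ satisfy $1\le\ell_P\le6N$ and $\beta_\nu(P;A^\ast)\le2^{-\nu}$, and let
$a_P$ be formed with $B=A^\ast$. Put
$${\mathcal E}(u,v)\equiv\int\la(A-a_P^\ast)\nabla u,\nabla v\ra\,dx.$$
Then, for all $u$ in the domain of $L$ and all smooth $v$ with compact support in
the interior of $P$,
$$|{\mathcal E}(u,v)|\le C_N2^{-\nu}\big(\|u\|_{W^{1,2}}+\|Lu\|_2\big)\|v\|_{C^3}.$$
\end{lem}

\begin{proof}
Let $P\in\cg_k$, and put $J^i\equiv A^\ast X_Pe_i$. This field is divergence free in $P$.
The function $V\equiv v+\sum_i\phi^i_P\partial_iv$ belongs to $W_0^{1,2}(P)$, and
$\nabla V=X_P\nabla v+\sum_i\phi_P^i\nabla\partial_iv$. Testing $Lu$ with $V$ gives
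$$\la Lu,V\ra=\sum_i\la\nabla u,J^i\partial_iv\ra
+\sum_i\la A\nabla u,\phi^i_P\nabla\partial_iv\ra.$$
Subtract $\la\nabla u,a_P\nabla v\ra$ and integrate by parts, using
$\dv(J^i-a_Pe_i)=0$. We find that ${\mathcal E}(u,v)$ equals
\begin{equation}\label{3.4}
\sum_i\Big\{\la A\nabla u,\phi_P^i\nabla\partial_iv\ra-\la Lu,\phi^i_P\partial_iv\ra
-\la u,(J^i-a_Pe_i)\cdot\nabla\partial_iv\ra\Big\}.
\end{equation}

Apply the Poincar\'e inequality to $\phi_k-\phi_{k+\nu}$ on $P$, and to $\phi_{k+\nu}$ on
each cube of $\cg_{k+\nu}$ contained in $P$. This gives
$\|\phi_P\|_{L^2(P)}\le C_N2^{-\nu}$, which controls the first two terms of
\eqref{3.4}.

Let $E$ denote averaging over the cubes of $\cg_{k+\nu}$. On $P$ we have
$$E(A^\ast X_P)-a_P=E\big(A^\ast(X_k-X_{k+\nu})\big)+a_{k+\nu}-a_k,$$
and so $\|E(J^i-a_Pe_i)\|_{L^2(P)}\le C_N2^{-\nu}$. Moreover,
$\|J^i-a_Pe_i\|_{L^2(P)}\le C_N$, and the Poincar\'e inequality gives
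$$\|(I-E)(u\,\overline{\nabla\partial_iv})\|_{L^2(P)}
\le C_N2^{-\nu}\|u\|_{W^{1,2}}\|v\|_{C^3}.$$
Since $E$ is an orthogonal projection, these three bounds control the last term of
\eqref{3.4}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3.1}]
We shall choose $\tau\in(0,1)$, $N\ge4$ and $\nu$, in this order. There are $3^n$
dyadic grids such that every cube lies in a cube of one of them with at most six
times its side length; see \cite{ln}. For each $Q\in\cd$, fix such a cube
$P(Q)\supset NQ$, and set
$${\mathcal B}\equiv\{Q\in\cd:\ \beta_\nu(P(Q);A^\ast)>2^{-\nu}\},\qquad
A_Q\equiv a_{P(Q)}^\ast,$$
where $a_{P(Q)}$ is formed with $B=A^\ast$.

For a given $P$, the cubes $Q$ with $P(Q)=P$ lie in $P$ and belong to at most three
generations. So their total measure is at most $3|P|$. If $Q\subset Q_0$, then $P(Q)$
lies in one of a bounded number of cubes of its grid whose side length is
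comparable to $N\ell_{Q_0}$. Thus ${\mathcal B}$ is a Carleson family by Lemma
\ref{l3.1}.

Now let $Q\notin{\mathcal B}$. By scaling we may assume $\ell_Q=1$. Let $g$ be supported
in $Q$, let $\|g\|_2=\|y\|_2=1$, and for $0<t\le1$ put
$$u(t)\equiv e^{-tL}g,\qquad v(t)\equiv e^{-(1-t)L_Q^\ast}e^{\tau\Delta}y.$$
Then $\|u\|_{W^{1,2}}\ls t^{-1/2}$ and $\|Lu\|_2\ls t^{-1}$. Since $L_Q$ has constant
coefficients, $\|v\|_{C^3}+\|v\|_{W^{2,2}}\le C_\tau$. Differentiating $\la u,v\ra$ in
$t$ gives
\begin{equation}\label{3.5}
\la e^{-L}g-e^{-L_Q}g,\ e^{\tau\Delta}y\ra=-\int_0^1{\mathcal E}(u(t),v(t))\,dt.
\end{equation}
Take a smooth $\eta$, supported in the interior of $NQ$, with $\eta=1$ on
$\frac N2Q$ and $\|\eta\|_{C^3}\ls1$. By the Gaffney estimate for $\nabla u$,
$$|{\mathcal E}(u,(1-\eta)v)|\le C_\tau t^{-1/2}e^{-cN^2}.$$
By the trivial bound and Lemma \ref{l3.2},
$$|{\mathcal E}(u,\eta v)|\le C_\tau\min\{t^{-1/2},C_N2^{-\nu}t^{-1}\}
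\le C_\tau(C_N2^{-\nu})^{1/2}t^{-3/4}.$$
Finally, $\|(I-e^{\tau\Delta})f\|_2\le\sqrt\tau\,\|\nabla f\|_2$, and we apply this to
$f=e^{-L}g-e^{-L_Q}g$. Taking the supremum over $y$ in \eqref{3.5}, we obtain
$$\|e^{-L}g-e^{-L_Q}g\|_2\le C\sqrt\tau+C_\tau e^{-cN^2}+C_\tau(C_N2^{-\nu})^{1/2}.$$
For suitable $\tau$, $N$ and $\nu$ this is at most $\epsilon$, and Proposition
\ref{p3.1} is proved.
\end{proof}

\section{A splitting of the heat semigroup}\label{s4}

We now separate $e^{-tL}g$ into a H\"older continuous part and a sparse singular
part. For $P\in\cd$, put $w_P(x)\equiv e^{-|x-x_P|/\ell_P}$.

\begin{defn}\label{d4.1}
A function $h$ is a \emph{bump of size $B$ on $P$} if, whenever $|x-y|\le\ell_P$,
$$|h(x)|\le Bw_P(x)\quad\mbox{and}\quad
|h(x)-h(y)|\le B\big(|x-y|/\ell_P\big)^\gamma w_P(x).$$
\end{defn}

Let $P\in\cd_j$, and suppose that functions $u_k$, $k\ge j$, satisfy
\begin{equation}\label{4.1}
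|u_k|+2^{-k}|\nabla u_k|\le B2^{-\gamma(k-j)}w_P.
\end{equation}
Then $\sum_ku_k$ is a bump of size $CB$ on $P$. To see this, use the gradient bound
when $2^{-k}\ge|x-y|$ and the size bound otherwise.

\begin{thm}\label{t4.1}
There exist a number $\kappa=4^m\ge n$ and a Carleson family $\cf\subset\cd$ such that
the functions
$$b_R\equiv e^{-\kappa\ell_R^2L}\chi_R,\qquad R\in\cf,$$
have the following property. Let $P\in\cd_j$, and let $g$ satisfy
$|g|_Q\le Bw_P(x_Q)$ for all $Q\in\cd_j$. Then
\begin{equation}\label{4.2}
e^{-\ell_P^2L}g=h+\sum_{R\in\cf,\ \ell_R\le\ell_P}c_Rb_R,
\end{equation}
where $h$ is a bump of size $CB$ on $P$ and
\begin{equation}\label{4.3}
|c_R|\le CB(\ell_R/\ell_P)^\gamma w_P(x_R).
\end{equation}
For each $P$, both $h$ and $c_R$ depend linearly on $g$, and
$\sum_R|c_R||b_R|\in L^1\cap L^2$. The same holds for $L^\ast$, with the same $\kappa$
and $\cf$ and with $b_R^\ast\equiv e^{-\kappa\ell_R^2L^\ast}\chi_R$. The numbers $\kappa$
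and $C$, and the Carleson constant of $\cf$, depend only on $n,\lambda,\Lambda$ and
$\gamma$.
\end{thm}

We first define $\cf$. Let $\epsilon\in(0,1)$; it will be fixed in Lemma \ref{l4.1}.
Call a dyadic cube \emph{bad} if it belongs to the family of Proposition
\ref{p3.1} for $L$ or for $L^\ast$, and \emph{good} otherwise. Write
$$H_k\equiv e^{-4^{-k}L}.$$
By the Poincar\'e inequality and Lemma \ref{l2.1}(i), the operator
$(I-E_{k+m})H_k^\ast$ has norm at most $C2^{-m}$ on $L^2$. Taking adjoints, we can
choose $m$, with $4^m\ge n$, so that
\begin{equation}\label{4.4}
\|H_k(I-E_{k+m})\|_{L^2\to L^2}\le\epsilon\qquad\mbox{for all }k,
\end{equation}
and likewise for $H_k^\ast$. Let $\cf$ consist of the dyadic cubes whose $m$-th
ancestor is bad. Its Carleson constant exceeds that of the bad cubes by at most
$m$. Note that $b_R=H_k\chi_R$ for $R\in\cf\cap\cd_{k+m}$.

Fix $P\in\cd_j$. For $k\ge j$ define
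$$\|g\|_{(k)}\equiv\sup_{Q\in\cd_k}|g|_Q/w_P(x_Q).$$
Since $w_P(x)\le e^{2^k|x-y|}w_P(y)$, we have
\begin{equation}\label{4.5}
\|g\|_{(l)}\ls2^{(l-k)n/2}\|g\|_{(k)}\quad(l\ge k),\qquad
\|T_tg\|_{(k)}\ls\|g\|_{(k)}\quad(t\ls4^{-k}),
\end{equation}
for any family $T_t$ satisfying the Gaffney estimates. The following lemma performs
one step of the splitting.

\begin{lem}\label{l4.1}
If $\epsilon=\epsilon(n,\lambda,\Lambda,\gamma)$ is small enough, then for all $k\ge j$ and
all $g$ with $\|g\|_{(k)}<\infty$,
$$H_kg=u+\sum_{R\in\cf\cap\cd_{k+m}}g_Rb_R+\sum_{l\ge k}H_lg_l,$$
where $g_R$ is the mean of $g$ over $R$, the functions $u$ and $g_l$ are linear in
$g$, and
$$|u|+2^{-k}|\nabla u|\le C\|g\|_{(k)}w_P,\qquad
\sum_{l\ge k}2^{\gamma(l-k)}\|g_l\|_{(l)}\le\frac12\|g\|_{(k)}.$$
\end{lem}

\begin{proof}
Assume $\|g\|_{(k)}=1$. The implicit constants in this proof do not depend on
$\epsilon$ or $m$. With $Q$ running over $\cd_k$, put
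$$u\equiv\sum_{Q\ \mathrm{good}}e^{-4^{-k}L_Q}(g\chi_Q),\qquad
\widetilde g\equiv g-\sum_{Q\ \mathrm{bad}}\chi_QE_{k+m}g,\qquad
r\equiv H_k\widetilde g-u.$$
Then $\|\widetilde g\|_{(k)}\le1$ and
$$H_kg=u+\sum_{R\in\cf\cap\cd_{k+m}}g_Rb_R+r.$$
The heat kernels of the constant coefficient operators $L_Q$, and their gradients,
satisfy uniform Gaussian bounds. This gives the stated estimate for $u$. It remains
to decompose $r$, for which we prove two estimates.

First, $r$ is small. Indeed,
$$r=\sum_{Q\ \mathrm{good}}(H_k-e^{-4^{-k}L_Q})(g\chi_Q)
+\sum_{Q\ \mathrm{bad}}H_k(I-E_{k+m})(g\chi_Q).$$
By Proposition \ref{p3.1}, \eqref{4.4} and the Gaffney estimates, for $Q'\in\cd_k$,
$$|r|_{Q'}\ls\sum_Q\min\{\epsilon,e^{-c4^k\dist(Q,Q')^2}\}\,|g|_Q.$$
Replacing the minimum by the geometric mean gives $\|r\|_{(k)}\ls\epsilon^{1/2}$. By
\eqref{4.5},
\begin{equation}\label{4.6}
\|r\|_{(l)}\ls\epsilon^{1/2}2^{(l-k)n/2},\qquad l\ge k.
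\end{equation}

Second, $r$ is smooth with respect to $L$, in the sense that
\begin{equation}\label{4.7}
\|(I-H_l)^Mr\|_{(l)}\ls2^{-(l-k)},\qquad l\ge k.
\end{equation}
For the term $H_k\widetilde g$ of $r$, write
$$(I-H_l)^MH_k=\int_{[0,4^{-l}]^M}L^Me^{-(4^{-k}+s_1+\cdots+s_M)L}\,ds.$$
By \eqref{4.5} this term contributes at most $C2^{(l-k)(n/2-2M)}$, and
$2M-n/2\ge1$. For the term $u$, write
\begin{equation}\label{4.8}
(I-H_l)u=-\int_0^{4^{-l}}e^{-sL}\dv(A\nabla u)\,ds.
\end{equation}
The pointwise bound for $\nabla u$ gives $\|A\nabla u\|_{(l)}\ls2^k$. Hence
$$\|(I-H_l)u\|_{(l)}\ls2^k\int_0^{4^{-l}}s^{-1/2}\,ds\ls2^{k-l},$$
and \eqref{4.7} follows.

Define polynomials $q_0$ and $q_1$ by
$$xq_0(x)=1-(1-x)^M,\qquad xq_1(x)=(1+x+x^2+x^3)^M-1.$$
Since $H_{l-1}=H_l^4$, we have
$$(I-H_{l-1})^M-(I-H_l)^M=H_lq_1(H_l)(I-H_l)^M.$$
Also, $(I-H_l)^Mr\to0$ in $L^2$ as $l\to\infty$. Telescoping therefore gives
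$r=\sum_{l\ge k}H_lg_l$, with
$$g_k\equiv q_0(H_k)r,\qquad g_l\equiv q_1(H_l)(I-H_l)^Mr\quad(l>k).$$
By \eqref{4.5}, \eqref{4.6} and \eqref{4.7},
$$\sum_{l\ge k}2^{\gamma(l-k)}\|g_l\|_{(l)}
\ls\sum_{i\ge0}2^{\gamma i}\min\{\epsilon^{1/2}2^{in/2},2^{-i}\}.$$
Since $\gamma<1$, the right-hand side tends to zero with $\epsilon$, by dominated
convergence. We fix $\epsilon$ so that the left-hand side is at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.1}]
Let ${\mathcal X}$ be the Banach space of sequences $G=(G_k)_{k\ge j}$ with the norm
$\sum_k2^{\gamma(k-j)}\|G_k\|_{(k)}$. The map $\Pi G\equiv\sum_kH_kG_k$ is bounded from
${\mathcal X}$ to $L^2$. Apply Lemma \ref{l4.1} to each $G_k$, and add up the resulting
functions $g_l$ having the same index $l$. This defines a linear operator $K$ on
${\mathcal X}$ with $\|K\|\le1/2$ and
$$\Pi G=\sum_{k\ge j}u_k+\sum_{k\ge j}\ \sum_{R\in\cf\cap\cd_{k+m}}(G_k)_R\,b_R+\Pi KG.$$
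Here $|u_k|+2^{-k}|\nabla u_k|\ls\|G_k\|_{(k)}w_P$, and
$|(G_k)_R|\ls2^{mn/2}\|G_k\|_{(k)}w_P(x_R)$. By the Gaffney estimates,
$$\Big\|\sum_{R\in\cf\cap\cd_{k+m}}|(G_k)_R|\,|b_R|\Big\|_{(k)}\le C_m\|G_k\|_{(k)},$$
so the series converge absolutely in $L^1\cap L^2$.

Now take $G\equiv(I-K)^{-1}(g,0,0,\dots)$. Then $\Pi G-\Pi KG=H_jg$, and
$\|G_k\|_{(k)}\le2B\,2^{-\gamma(k-j)}$. This proves \eqref{4.2} and \eqref{4.3} with
$h\equiv\sum_ku_k$, and $h$ is a bump by \eqref{4.1}. The construction is symmetric in
$L$ and $L^\ast$, so the proof of Theorem \ref{t4.1} is complete.
\end{proof}

\section{The spaces $H_{\omega,L}$, $\BMO_{\rho,L}$ and $\VMO_{\rho,L}$}\label{s5}

From now on, $\kappa$ and $\cf$ are those of Theorem \ref{t4.1}. For $f\in L^2$ and
$R\in\cf$, define the moments
$$\mu_R(f)\equiv\frac1{|R|}\int_Re^{-\kappa\ell_R^2L}f\,dx=\frac{\la f,b_R^\ast\ra}{|R|}.$$
We write $\mu^\ast_R$ and $\mu^0_R$ for the moments formed with $L^\ast$ and with
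$-\Delta$, and we put $b_R^0\equiv e^{\kappa\ell_R^2\Delta}\chi_R$.

\begin{thm}\label{t5.1}
Let $\omega$ satisfy Assumption {\rm(A)}, or let $\omega(t)=t^p$ with $1<p<2$. Then for
all $f\in L^2$,
$$\|f\|_{H_{\omega,L}}\sim\|f\|_{H_\omega}+\|\{\mu_R(f)\}_{R\in\cf}\|_{\ell(\omega)},$$
and each side is finite if the other is. In particular, for
$\frac n{n+\gamma}<p<2$,
$$\|f\|_{H^p_L}^p\sim\|f\|_{H^p}^p+\sum_{R\in\cf}|R|\,|\mu_R(f)|^p.$$
\end{thm}

For the proof we recast Theorem \ref{t4.1} so that its regular part has
cancellation.

\begin{lem}\label{l5.1}
Let $P\in\cd$, and let $G$ be square integrable on $W_P$. Then
$$\pi_L(G\chi_{W_P})=h_P+\sum_{R\in\cf,\ \ell_R\le\ell_P}c_{P,R}\,(b_R-b_R^0),$$
where $h_P$ and $c_{P,R}$ are linear in $G$, and

{\rm(i)} $|c_{P,R}|\ls[G]_P(\ell_R/\ell_P)^\gamma w_P(x_R)$;

{\rm(ii)} $h_P$ and $\sum_Rc_{P,R}b_R^0$ are bumps of size $C[G]_P$ on $P$;

{\rm(iii)} $|\la f,h_P\ra|\ls|P|\,[G]_P\,(\Omega[F^0])_P$ for all $f\in L^2$, where
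$F^0\equiv t^2\Delta e^{t^2\Delta}f$.
\end{lem}

\begin{proof}
We have $\pi_L(G\chi_{W_P})=e^{-\ell_P^2L}g$, where
$$g\equiv\int_{2\ell_P}^{4\ell_P}t^2Le^{-(t^2-\ell_P^2)L}\big(\chi_PG(\cdot,t)\big)\frac{dt}t.$$
By Lemma \ref{l2.1}(i), $g$ satisfies the hypothesis of Theorem \ref{t4.1} with
$B=C[G]_P$. By Lemma \ref{l2.1}(iii), differentiated in $t$, we have $\int g=0$. Let
$h$ and $c_{P,R}$ be given by Theorem \ref{t4.1}, and put
$h_P\equiv h+\sum_Rc_{P,R}b_R^0$. Then (i) is \eqref{4.3}. Grouping the cubes $R$ by
size and using \eqref{4.1}, we get (ii).

Since $\int b_R=|R|=\int b_R^0$, we also have $\int h_P=0$. For $(x,t)\in W_Q$, it
follows that
$$|t^2\Delta e^{t^2\Delta}h_P(x)|\ls[G]_P\min\big\{(\ell_Q/\ell_P)^\gamma,
(\ell_P/\ell_Q)^{n+1}\big\}D(P,Q)^{-n-2}.$$
When $\ell_Q\le\ell_P$, this uses the H\"older bound for $h_P$ and the vanishing
integral of the kernel. When $\ell_Q>\ell_P$, it uses the gradient bound for the
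kernel and the vanishing integral of $h_P$. By Calder\'on's reproducing formula,
$$|\la f,h_P\ra|\ls\sum_Q|Q|\,[F^0]_Q\sup_{W_Q}|t^2\Delta e^{t^2\Delta}h_P|
\ls|P|\,[G]_P\sum_Q\Omega(P,Q)[F^0]_Q,$$
which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5.1}]
We first bound the adapted norm. Put $F\equiv t^2Le^{-t^2L}f$. By duality in
$L^2(W_P)$,
$$|P|\,[F]_P=\sup_{[G]_P\le1}|\la f,\pi_{L^\ast}(G\chi_{W_P})\ra|.$$
Apply Lemma \ref{l5.1} to $L^\ast$. We have
$\la f,b_R^\ast-b_R^0\ra=|R|[\mu_R(f)-\mu_R^0(f)]$, and
$(\ell_R/\ell_P)^{n+\gamma}w_P(x_R)\ls\Omega(P,R)$ for $\ell_R\le\ell_P$. Therefore
$$[F]_P\ls(\Omega[F^0])_P+\sum_{R\in\cf}\Omega(P,R)\big(|\mu_R(f)|+|\mu_R^0(f)|\big).$$
Since $\cf$ is a Carleson family, Lemma \ref{l2.4} yields
\begin{equation}\label{5.1}
\|f\|_{H_{\omega,L}}\ls\|f\|_{H_\omega}+\|\mu(f)\|_{\ell(\omega)}+\|\mu^0(f)\|_{\ell(\omega)}.
\end{equation}

It now suffices to show that
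\begin{equation}\label{5.2}
\|f\|_{H_\omega}+\|\mu(f)\|_{\ell(\omega)}\ls\|f\|_{H_{\omega,L}},
\end{equation}
using only that $\cf$ is a Carleson family and $\kappa\ge n$. Indeed, \eqref{5.2} then
holds also for $-\Delta$, and this removes the last term of \eqref{5.1}.

For $x\in R$ we have $R\subset B(x,\sqrt\kappa\,\ell_R)$. Hence
$|\mu_R(f)|\ls\inf_R{\mathcal N}_Lf$. Under Assumption (A), \eqref{5.2} therefore
follows from \eqref{2.3} and Lemma \ref{l2.3}(i).

Now let $\omega(t)=t^p$ with $1<p<2$. By Lemma \ref{l2.1}(ii),
${\mathcal N}_Lf\ls\cm_qf$ for $q\in(p_L,2)$. So \eqref{2.3} gives
\begin{equation}\label{5.3}
\sum_{R\in\cf}|R|\,|\mu_R(f)|^2\ls\|f\|_2^2.
\end{equation}
Give each $R\in\cf$ the mass $|R|$, and consider the linear map
$$G\mapsto\big(\pi_{L,M}G,\ \mu(\pi_{L,M}G)\big).$$
By Lemma \ref{l2.3}(ii), \eqref{5.3} and the case $\omega(t)=t$, it is bounded from
$T^s$ to $L^s\oplus\ell^s(\cf)$ for $s=1$ and $s=2$. By interpolation of tent spaces
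\cite{cms}, it is bounded for $s=p$. Since $f$ is a constant multiple of
$\pi_{L,M}F$, we obtain \eqref{5.2}. This proves Theorem \ref{t5.1}.
\end{proof}

We turn to the dual side, and let $\omega$ satisfy Assumption (A). Suppose that
$\sum_R|R|\omega(|a_R|)\le1$. Then $|a_R|\le\omega^{-1}(|R|^{-1})$, and concavity gives
$\rho(|R|)|a_R|\le\omega(|a_R|)$. Hence, by \eqref{5.2} for $L^\ast$,
\begin{equation}\label{5.4}
\sum_{R\in\cf}\rho(|R|)\,|\la b_R,f\ra|\le\|\mu^\ast(f)\|_{\ell(\omega)}
\ls\|f\|_{H_{\omega,L^\ast}},\qquad f\in L^2.
\end{equation}
So for $c\in\ell^\infty(\cf)$ the series $\sum_Rc_R\rho(|R|)b_R$ converges weak$^\ast$ in
$\BMO_{\rho,L}$. In the same way, $\sum_Rc_R\rho(|R|)b_R^0$ converges weak$^\ast$ in
$\BMO_\rho$. By Lemma \ref{l2.3}(i), each element of $\BMO_\rho$ also defines a
functional on $H_{\omega,L^\ast}$, that is, an element of $\BMO_{\rho,L}$.

\begin{thm}\label{t5.2}
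Let $\omega$ satisfy Assumption {\rm(A)}, and put
$${\mathcal J}(g_0,c)\equiv g_0+\sum_{R\in\cf}c_R\,\rho(|R|)\,e^{-\kappa\ell_R^2L}\chi_R.$$

{\rm(i)} The map ${\mathcal J}$ is bounded from $\BMO_\rho\oplus\ell^\infty(\cf)$ onto
$\BMO_{\rho,L}$.

{\rm(ii)} It maps $\CMO_\rho\oplus c_0(\cf)$ onto $\VMO_{\rho,L}$.

\noindent In both cases ${\mathcal J}$ has a bounded linear right inverse. In particular,
$$\|g\|_{\BMO_{\rho,L}}\sim\inf\big\{\|g_0\|_{\BMO_\rho}+\|c\|_{\ell^\infty}:\
g={\mathcal J}(g_0,c)\big\}.$$
\end{thm}

\begin{proof}
The boundedness of ${\mathcal J}$ was shown above. To construct the right inverse, let
$\|G\|_{T^\infty_\omega}\le1$ and apply Lemma \ref{l5.1} on every box $W_P$. By Lemma
\ref{l5.1}(i), \eqref{2.4} and \eqref{2.1},
\begin{equation}\label{5.5}
\sum_P|c_{P,R}|\ls\sum_{\ell_P\ge\ell_R}\rho(|P|)\Big(\frac{\ell_R}{\ell_P}\Big)^\gamma
w_P(x_R)\ls\rho(|R|)\sum_{i\ge0}2^{-(\gamma-\alpha)i}\ls\rho(|R|).
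\end{equation}
By Lemma \ref{l5.1}(iii), \eqref{2.4} and Lemma \ref{l2.4}, for $f\in L^2$,
\begin{equation}\label{5.6}
\sum_P|\la h_P,f\ra|\ls\|\Omega[F^0]\|_\omega\ls\|f\|_{H_\omega}.
\end{equation}
We may therefore define
$$c_R(G)\equiv\frac1{\rho(|R|)}\sum_Pc_{P,R},\qquad
g_0(G)\equiv\sum_Ph_P-\sum_{R\in\cf}c_R(G)\rho(|R|)b_R^0,$$
where the last two series converge weak$^\ast$ in $\BMO_\rho$. The map
$G\mapsto(g_0(G),c(G))$ is linear and bounded from $T^\infty_\omega$ to
$\BMO_\rho\oplus\ell^\infty(\cf)$.

Given $g\in\BMO_{\rho,L}$, take $G$ and $f$ as in Lemma \ref{l2.3}(iii). Then
\begin{align*}
\la g,f\ra&=\sum_P\la\pi_L(G\chi_{W_P}),f\ra\\
&=\sum_P\la h_P,f\ra+\sum_{P,R}c_{P,R}\la b_R-b_R^0,f\ra
=\la{\mathcal J}(g_0(G),c(G)),f\ra.
\end{align*}
The sums converge absolutely by \eqref{5.5}, \eqref{5.6}, and \eqref{5.4} for $L$ and
for $-\Delta$. Such $f$ are dense in $H_{\omega,L^\ast}$, so (i) follows.

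For (ii), we first check that $u\in\VMO_{\rho,L}$ if $u\in C_c^\infty$ or $u=b_R$. For
$r_B\le1$ we have
$$|(I-e^{-r_B^2L})^Mu|_B\le C_ur_B.$$
In the first case this follows as in \eqref{4.8}. In the second it follows from
$L^Mu\in L^2$ and $2M-n/2\ge1$. By \eqref{2.1}, the quantity \eqref{2.2} is thus
$O(r_B^{1-\alpha})$ for small balls. It is $O(r_B^{-n/2})$ for large balls, because
$u\in L^2$. For $r_B$ in a compact subset of $(0,\infty)$, it tends to zero uniformly as
$\dist(0,B)\to\infty$, by the Gaffney estimates. So $u\in\VMO_{\rho,L}$. By continuity,
${\mathcal J}$ maps $\CMO_\rho\oplus c_0(\cf)$ into $\VMO_{\rho,L}$.

Conversely, by Lemma \ref{l2.3}(iv) it suffices to show that
$(g_0(G),c(G))\in\CMO_\rho\oplus c_0(\cf)$ when $G$ has compact support. Then only
finitely many $P$ contribute. By Lemma \ref{l5.1}(i) and \eqref{2.1},
$$|c_{P,R}|/\rho(|R|)\le C_{G,P}\,\ell_R^{\gamma-\alpha}w_P(x_R)\qquad(\ell_R\le\ell_P),$$
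and hence $c(G)\in c_0(\cf)$. By Lemma \ref{l5.1}(ii), $g_0(G)$ is a finite sum of
bumps. For $\alpha<\gamma'<\gamma$, a bump is a limit of test functions in the norm of
$C^{\gamma'}\cap L^\infty$. By \eqref{2.1} and the monotonicity of $\rho$, this norm
dominates that of $\BMO_\rho$. Hence $g_0(G)\in\CMO_\rho$, and Theorem \ref{t5.2} is
proved.
\end{proof}

\begin{rem}
(i) The choice $\omega(t)=t$ gives the three formulas of the introduction. We do not
claim that the sums in Theorem \ref{t5.2} are direct, or that the natural map
$\BMO_\rho\to\BMO_{\rho,L}$ is injective.

(ii) By the Carleson condition, almost every point lies in only finitely many cubes
of $\cf$ of side length at most $1$. On the other hand, $\cf$ cannot be empty when
$p_L>1$, since then $H^1_L\ne H^1$; see \cite{hmm}.

(iii) For $2<p<\infty$, the space $H^p_L$ is defined in \cite{hmm} as
$(H^{p'}_{L^\ast})^\ast$. By Theorem \ref{t5.1} and the Hahn--Banach theorem, it consists
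of the functionals $g_0+\sum_{R\in\cf}c_Rb_R$ with $g_0\in L^p$ and
$\sum_R|R||c_R|^p<\infty$.
\end{rem}

\section{The functional calculus and the Riesz transform}\label{s6}

In this last section we apply Theorem \ref{t4.1} to operators. By a
\emph{Calder\'on--Zygmund operator} we mean an $L^2$ bounded operator which is given,
off the diagonal, by a kernel $K$ satisfying $|K(x,y)|\ls|x-y|^{-n}$ and
$$|K(x+z,y)-K(x,y)|+|K(x,y+z)-K(x,y)|\ls\frac{|z|^\gamma}{|x-y|^{n+\gamma}}$$
whenever $2|z|\le|x-y|$.

\begin{thm}\label{t6.1}
{\rm(i)} For each $\varphi\in H^\infty$ there are a Calder\'on--Zygmund operator $T$ and
functions $k_R$, $k_R'$ such that, for $f\in L^2$,
$$\varphi(L)f=Tf+\sum_{R\in\cf}\big[\la f,k_R\ra\,b_R+\la f,b_R^\ast\ra\,k'_R\big].$$
The nonnegative kernel
$$\sum_{R\in\cf}\big[|b_R(x)||k_R(y)|+|k_R'(x)||b_R^\ast(y)|\big]$$
defines a bounded operator on $L^r$ for every $r\in(p_L,\widetilde p_L)$. All the bounds
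are at most $C\|\varphi\|_\infty$.

{\rm(ii)} There are an operator $T$ and vector fields $k_R$ such that, for $f\in L^2$,
$$\nabla L^{-1/2}f=Tf+\sum_{R\in\cf}\mu_R(f)\,k_R.$$
Here $T$ is bounded on $L^2$, and its kernel satisfies H\"ormander's condition
$$\sup_{y,z}\int_{|x-y|>2|z|}|K(x,y+z)-K(x,y)|\,dx<\infty.$$
In particular, $T$ is of weak type $(1,1)$ and bounded on $L^p$ for $1<p\le2$.
Moreover, for $1\le p\le2$ and all sequences $a$,
\begin{equation}\label{6.1}
\Big\|\sum_{R\in\cf}|a_R||k_R|\Big\|_p\ls\Big(\sum_{R\in\cf}|R||a_R|^p\Big)^{1/p}.
\end{equation}
\end{thm}

\begin{proof}
Say that $u$ has \emph{$q$-size $B$ at $(x,j)$} if
$$|u|_{Q,q}\le CB\,2^{jn}(1+2^j|x_Q-x|)^{-n-1}\qquad\mbox{for all }Q\in\cd_j.$$
By H\"older's inequality, such a function satisfies
\begin{equation}\label{6.2}
\int|u||f|\ls B\,\cm_{q'}f(y)\qquad\mbox{whenever }|y-x|\le\sqrt n\,2^{-j}.
\end{equation}

Apply Theorem \ref{t4.1} to $g\chi_P$ for each $P\in\cd_j$, and represent the linear
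functionals $g\mapsto h(x)$ and $g\mapsto c_R$ on $L^2(P)$ by functions. Summing over
$P$, we obtain $H_j={\mathcal R}_j+{\mathcal S}_j$ on $L^2$, where
$${\mathcal R}_jg(x)=\la g,r_{j,x}\ra,\qquad
{\mathcal S}_jg=\sum_{R\in\cf,\ \ell_R\le2^{-j}}\la g,s_{j,R}\ra\,b_R.$$
The bounds of Theorem \ref{t4.1} give the following.
\begin{itemize}
\item The function $r_{j,x}$ has $2$-size $1$ at $(x,j)$.
\item For $|z|\le2^{-j}$, the function $r_{j,x+z}-r_{j,x}$ has $2$-size $(2^j|z|)^\gamma$
at $(x,j)$.
\item The function $s_{j,R}$ has $2$-size $(2^j\ell_R)^\gamma$ at $(x_R,j)$.
\end{itemize}
We mark the corresponding objects for $L^\ast$ with a prime. Taking adjoints in the
splitting of $H_j^\ast$ gives a second formula for $H_j$, namely
\begin{equation}\label{6.3}
H_jf=\int f(y)\,r'_{j,y}\,dy+\sum_{R\in\cf,\ \ell_R\le2^{-j}}\la f,b_R^\ast\ra\,s'_{j,R}.
\end{equation}

(i) Let $\|\varphi\|_\infty\le1$, and put
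$$\psi(z)\equiv c\int_2^4(s^2z)^{n+1}e^{-(s^2-2)z}\frac{ds}s,\qquad
\Psi_j\equiv\varphi(L)\psi(4^{-j}L).$$
Choose $c$ so that $\sum_je^{-2\cdot4^{-j}z}\psi(4^{-j}z)=1$. By Lemma \ref{l2.2}(i),
$\varphi(L)=\sum_jH_j\Psi_jH_j$ with strong convergence. By the same lemma, $\Psi_j$ and
$\Psi_j^\ast$ preserve $2$-sizes at $(x,j)$. Write
$$H_j\Psi_jH_j={\mathcal S}_j\Psi_jH_j+{\mathcal R}_j\Psi_jH_j,$$
and use \eqref{6.3} in the second term. This gives
\begin{equation}\label{6.4}
H_j\Psi_jH_jf=T_jf+\sum_{R\in\cf,\ \ell_R\le2^{-j}}
\big[\la f,k_{j,R}\ra b_R+\la f,b_R^\ast\ra k'_{j,R}\big].
\end{equation}
Here $k_{j,R}\equiv H_j^\ast\Psi_j^\ast s_{j,R}$ and
$k'_{j,R}\equiv{\mathcal R}_j\Psi_js'_{j,R}$, and $T_j$ has the kernel
$K_j(x,y)\equiv\la\Psi_jr'_{j,y},r_{j,x}\ra$. Set
$$k_R\equiv\sum_{2^{-j}\ge\ell_R}k_{j,R},\qquad k_R'\equiv\sum_{2^{-j}\ge\ell_R}k'_{j,R}.$$

Choose $p$ and $q$ with $p_L<p<\min\{r,2\}$ and $\max\{r,2\}<q<\widetilde p_L$. By Lemma
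\ref{l2.1}(ii), $k_{j,R}$ has $p'$-size $(2^j\ell_R)^\gamma$ at $(x_R,j)$. By the bound
for $r_{j,x}$, the function $k'_{j,R}$ has $\infty$-size $(2^j\ell_R)^\gamma$ there. If
$R\in\cd_{k+m}$, then $b_R$ has $q$-size $|R|$ and $b_R^\ast$ has $p'$-size $|R|$ at
$(x_R,k)$. We apply \eqref{6.2}, sum the geometric series in $j$, and use
\eqref{2.3}. This yields
\begin{align*}
&\sum_{R\in\cf}\ \sum_{2^{-j}\ge\ell_R}\Big[\int|k_{j,R}f|\int|b_Rg|
+\int|b_R^\ast f|\int|k'_{j,R}g|\Big]\\
&\qquad\ls\sum_{R\in\cf}|R|\inf_R\cm_pf\,\inf_R\cm_{q'}g
\ls\int\cm_pf\,\cm_{q'}g\ls\|f\|_r\|g\|_{r'}.
\end{align*}
This proves the assertion about the nonnegative kernel. With $r=2$, it also shows
that the last terms of \eqref{6.4} are summable over $j$ in the weak operator
topology. Hence $\sum_jT_j$ converges weakly to an $L^2$ bounded operator $T$, and the
formula in (i) holds.

Finally,
$$|K_j(x,y)|\ls2^{jn}(1+2^j|x-y|)^{-n-1}.$$
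An increment $z$ with $|z|\le2^{-j}$, in either variable, gains the factor
$(2^j|z|)^\gamma$. Since $\gamma<1$, summation over $j$ shows that $K\equiv\sum_jK_j$
satisfies the required estimates. The series converges uniformly on each set
$|x-y|\ge\delta>0$, so $K$ is the kernel of $T$.

(ii) By Lemma \ref{l2.2}, $\nabla L^{-1/2}=\sum_j\Psi_jH_j$ with strong convergence,
where now
$$\Psi_j\equiv\frac2{\sqrt\pi}\int_{2^{1-j}}^{2^{2-j}}\nabla e^{-(t^2-4^{-j})L}\,dt.$$
By Lemma \ref{l2.1}(ii), $\Psi_j$ turns $2$-size $B$ at $(x,j)$ into $q_0$-size $B$ at
$(x,j)$. Insert \eqref{6.3}. The first term of \eqref{6.3} gives an operator $T_j$
with the kernel $K_j(x,y)\equiv(\Psi_jr'_{j,y})(x)$. The second term, summed over $j$,
gives $\sum_R\mu_R(f)k_R$ with
$$k_R\equiv|R|\sum_{2^{-j}\ge\ell_R}\Psi_js'_{j,R}.$$
By \eqref{6.2},
$$\sum_{2^{-j}\ge\ell_R}\int|\Psi_js'_{j,R}||g|\ls\inf_R\cm_{q_0'}g.$$
For $1\le p\le2$ we have $q_0'<p'$. So H\"older's inequality and \eqref{2.3} give
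$$\sum_{R\in\cf}|R||a_R|\inf_R\cm_{q_0'}g
\ls\Big(\sum_{R\in\cf}|R||a_R|^p\Big)^{1/p}\|g\|_{p'},$$
which proves \eqref{6.1}. Together with \eqref{5.3}, this shows as in (i) that
$\sum_jT_j$ converges weakly to an $L^2$ bounded operator $T$, and that the formula in
(ii) holds.

The function $K_j(\cdot,y)$ has $2$-size $1$ at $(y,j)$. Hence
$$\|K_j(\cdot,y)\|_2\ls2^{jn/2},\qquad\int_{|x-y|>d}|K_j(x,y)|\,dx\ls(2^jd)^{-1}.$$
So $\sum_jK_j$ converges in $L^1_{\rm loc}$ off the diagonal, and its sum $K$ is the
kernel of $T$. For $|z|\le2^{-j}$ we also have
$$\|K_j(\cdot,y+z)-K_j(\cdot,y)\|_1\ls(2^j|z|)^\gamma.$$
The integral in H\"ormander's condition is therefore at most
$$C\sum_j\min\{(2^j|z|)^\gamma,(2^j|z|)^{-1}\}\ls1.$$
The proof of Theorem \ref{t6.1} is complete.
\end{proof}

\end{document}
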